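\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{rmk}{Remark}
\newtheorem{prob}{Problem}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\newcommand{\EC}{\widehat{\mathbb{C}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MA}{\mathcal{A}}
\newcommand{\MD}{\mathcal{D}}
\newcommand{\MF}{\mathcal{F}}
\newcommand{\MX}{\mathcal{X}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

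\title{Smooth degenerate Herman rings without surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yang's theorem that a cubic rational map can have a smooth degenerate Herman ring. The examples lie in an explicit real one-parameter family of maps commuting with the antipodal map. They are found by one Newton iteration, which is carried out in full, and the Baire category theorem. No quasiconformal mapping, renormalization or area estimate is needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Backgrounds}

Which Jordan curves can a rational map rotate? The question belongs to the study of invariant curves proposed by Fatou \cite{Fat20} and taken up by Eremenko \cite{Ere12}. Siegel disks and Herman rings are foliated by such curves. Their boundaries give further examples, and these may even be smooth, as P\'erez-Marco discovered (see \cite{ABC04}, \cite{Avi03}, \cite{ABC20}). Throughout, \emph{smooth} means $C^\infty$. Many Blaschke products also act on the unit circle $\T$ as irrational rotations, up to conjugacy. The following notion, which we take from \cite{Yan22}, sets all these examples aside.

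\begin{defi}
Let $f$ be a rational map, and let $\gamma=f(\gamma)$ be a Jordan curve in the Julia set $J(f)$ on which $f$ is conjugate to an irrational rotation. Then $\gamma$ is a \emph{degenerate Herman ring} if it is neither a spherical circle nor a boundary component of a Siegel disk or Herman ring of $f$.
\end{defi}

Eremenko asked in 2020 whether such a curve can be smooth, and Yang \cite[Theorem A]{Yan22} showed that this happens in degree three. Yang builds Herman rings from pairs of quadratic Siegel disks by Shishikura's surgery \cite{Shi87}, and shrinks them with the perturbation lemma of Avila, Buff and Ch\'eritat \cite{ABC04}. The surgery has to be shown to be rigid and continuous. Its continuity comes from the area estimates of Buff and Ch\'eritat \cite{BC12}, which rest on the near-parabolic renormalization of Inou and Shishikura \cite{IS08}.

Lim \cite{Lim25}, \cite{Lim23} obtained degenerate Herman rings with bounded type rotation numbers from \emph{a priori} bounds. Some of them are $C^1$, but all pass through critical points. We know of no proof of the smooth case other than Yang's.

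\subsection{Main result}

We prove Yang's theorem in the following explicit form.

\begin{thmx}\label{thm:main}
Fix $0<a\leqslant 10^{-9}$. For uncountably many $t\in\R$, the cubic rational map
\begin{equation}\label{equ:family}
f_t(\zeta):=e^{2\pi\ii t}\zeta^2\,\frac{1-a\zeta}{\zeta+a}
\end{equation}
has a smooth degenerate Herman ring, on which it is smoothly conjugate to an irrational rotation.
\end{thmx}

From holomorphic dynamics we use only three textbook facts about a rational map of degree at least two \cite[Theorems 12.4, 14.1 and 16.1]{Mil06}:
\begin{itemize}
\item[(F1)] If no fixed point has multiplier $1$, then the multipliers $\mu$ of the fixed points satisfy $\sum 1/(1-\mu)=1$.
\item[(F2)] The Julia set is the closure of the set of repelling periodic points.
\item[(F3)] An invariant Fatou component is an immediate attracting or parabolic basin, a Siegel disk or a Herman ring.
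\end{itemize}

\subsection{Idea of the proof}

Every $f_t$ commutes with the antipodal map $\tau(\zeta):=-1/\overline{\zeta}$. We look for $\tau$-invariant curves on which $f_t$ is smoothly conjugate to a rotation. Like the reflection symmetry of a Blaschke product, $\tau$ makes one real parameter sufficient and makes the two sides of the curve behave alike. Unlike a reflection, it does not force the curve to be round. As a result, it is enough to find a conjugacy which is smooth but not analytic (\S\ref{sec:symmetry}).

A Newton iteration shows that every analytic conjugacy can be perturbed so that its rotation number strictly increases (\S\ref{sec:perturbation}). If all conjugacies were analytic, Baire's theorem would give a region in which they are uniformly analytic. There the rotation number would be a continuous function on a locally compact set of real parameters, with irrational values and without a local maximum. No such function exists (\S\ref{sec:proof}).

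\medskip
\textit{Relation to earlier work}. The closest argument is Avila's semicontinuity proof \cite{Avi03} of the existence of smooth Siegel disks, which modifies a proof of Buff and Ch\'eritat. Using theorems of Risler \cite{Ris99} and Geyer, that note also yields cubic Blaschke products which are smoothly conjugate to a rotation on $\T$ and have no Herman ring around it; it credits the application to Herman rings to Buff. Our \S\ref{sec:proof} is a Baire category version of that reasoning. Lemma \ref{lem:perturb}(b) is an analogue for annuli of the irrational case of the main lemma of \cite{ABC20}, which is proved there by Yoccoz's sector renormalization. We deduce it instead from Lemma \ref{lem:KAM}, a quantitative form of Arnold's theorem \cite{Arn61} (see also \cite{Her79}), for which we claim no novelty.

The maps \eqref{equ:family} are linearly conjugate to the maps $z^2(q-z)/(1+\overline{q}z)$ of Bonifant, Buff and Milnor \cite{BBM18}, with $q=e^{\pi\ii t}/a$. Our use of (F1), and of the fact that two $\tau$-invariant curves meet, follows that paper. Yang \cite[\S 5.2]{Yan22} already notes that the surgery can be arranged to land in this family, and Lim \cite{Lim23} studies degeneration of bounded type in it. In \cite[\S 1.3]{Yan22}, the obstacle to a direct proof in the manner of \cite{Avi03} is identified as the lack of a suitable slice of parameter space. The point of the present paper is that \eqref{equ:family} is such a slice, and that in it the whole argument becomes elementary.

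\section{Antipodal symmetry and rigidity}\label{sec:symmetry}

In this section, we reduce Theorem \ref{thm:main} to finding non-analytic solutions of a functional equation, and show that each parameter $t$ admits at most one solution.

\subsection{Symmetric functions}

For $r>0$, let $S_r:=\{z\in\C:|\im z|<r\}$ and let $\|\cdot\|_r$ be the supremum norm on $S_r$. A continuous function $u:\R\to\C$ is called \emph{symmetric} if
\[
u(x+\tfrac12)=\overline{u(x)}\quad\text{for all }x\in\R.
\]
Then $u$ has period $1$, and its mean $\langle u\rangle:=\int_0^1u(x)\,dx$ is real. We write $\widehat u(k)$ for its Fourier coefficients.

Let $\MA_r$ be the real Banach space of bounded holomorphic functions on $S_r$ which are symmetric on $\R$. They satisfy $u(\overline z+\frac12)=\overline{u(z)}$ on $S_r$. Real constants are symmetric. Symmetry is preserved by sums, products, quotients, differentiation, real translations of the variable and the substitution $(u,v)\mapsto u\circ(\id+v)$, whenever these are defined.

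In the coordinate $\zeta=e^{2\pi\ii z}$, the map $f_t$ lifts to
\[
F_t(z):=z+t+\varphi(z),\qquad
\varphi(z):=\frac{\log(1-ae^{2\pi\ii z})-\log(1+ae^{-2\pi\ii z})}{2\pi\ii},
\]
with principal logarithms. The formula shows that $\varphi$ is symmetric, so $f_t$ commutes with $\tau$. Since $a\leqslant10^{-9}$, we have $\varphi\in\MA_2$ and $\|\varphi\|_1\leqslant ae^{2\pi}<10^{-6}$.

If $u$ is symmetric, then $\im u$ has a zero in every closed real interval of length $\frac12$. Hence for $r\leqslant1$,
\begin{equation}\label{equ:domain}
u\in\MA_r\text{ and }\|u'\|_r\leqslant\tfrac12
\quad\Longrightarrow\quad |\im(z+u(z))|\leqslant\tfrac74\ \text{ on }S_r.
\end{equation}
The same bound holds on $\R$ if $u$ is smooth and symmetric with $|u'|\leqslant\frac12$. This ensures that all the compositions $F_t\circ(\id+u)$ below are defined.

\subsection{Solutions and their invariant curves}

Let $\MF$ be the real Fr\'echet space of triples $(t,\alpha,u)$, where $t,\alpha\in\R$ and $u$ is a smooth symmetric function with $\langle u\rangle=0$. Convergence of $u$ means uniform convergence of $u$ and of each of its derivatives.

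\begin{defi}
A triple $(t,\alpha,u)\in\MF$ is a \emph{solution} if $\sup_\R|u'|<\frac14$ and $h:=\id+u$ satisfies
\begin{equation}\label{equ:conj}
F_t(h(x))=h(x+\alpha)\quad\text{for all }x\in\R.
\end{equation}
The solution is \emph{analytic} if $u$ is real-analytic.
\end{defi}

Given a solution, define $H:\T\to\C$ by $H(e^{2\pi\ii x}):=e^{2\pi\ii h(x)}$ and put $\gamma:=H(\T)$. Since $\re h'>0$ and $h(x+1)=h(x)+1$, the map $H$ is a smooth embedding, and $\gamma$ meets each ray from $0$ exactly once. Moreover,
\[
f_t(H(\zeta))=H(e^{2\pi\ii\alpha}\zeta)\quad\text{and}\quad\tau(H(\zeta))=H(-\zeta).
\]
Thus $\tau$ preserves $\gamma$. It exchanges the two sides of $\gamma$, because it exchanges $0$ and $\infty$.

\begin{lem}\label{lem:curve}
For every solution $(t,\alpha,u)$, the following hold.
\begin{enumerate}
\item The number $\alpha$ is irrational.
\item The curve $\gamma$ is not a spherical circle.
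\item If the solution is not analytic, then $\gamma$ is a smooth degenerate Herman ring of $f_t$, and repelling periodic points accumulate on it from both sides.
\end{enumerate}
\end{lem}

\begin{proof}
Write $f:=f_t$.

(a) If $\alpha=p/q$, then $f^{\circ q}$ is the identity on $\gamma$, hence on $\EC$. But it has degree $3^q$.

\medskip
(b) The only super-attracting fixed points of $f$ are $0$ and $\infty$. Indeed, the antipode of a third one would be a fourth. These would be all the fixed points of the cubic map $f$, contrary to (F1).

Suppose that $\gamma$ is a circle, and let $\iota$ be the reflection in it. The rational maps $\iota\circ f\circ\iota$ and $f$ agree on $\gamma$, so they are equal. Hence $\iota(0)$ is a super-attracting fixed point other than $0$, that is, $\iota(0)=\infty$. Thus $\gamma$ is centered at $0$, and $\tau(\gamma)=\gamma$ gives $\gamma=\T$. This is impossible, since $|f(1)|=\frac{1-a}{1+a}\neq1$.

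\medskip
(c) The set $\gamma\cap J(f)$ is closed and invariant, and every orbit in $\gamma$ is dense in $\gamma$. So if $\gamma\not\subset J(f)$, then $\gamma$ lies in an invariant Fatou component $U$. Orbits in $\gamma$ do not converge. By (F3), $U$ is a Siegel disk or a Herman ring, so there is a univalent map $\psi:U\to\C$ with $\psi\circ f=\lambda\psi$ for a constant $\lambda$. The function $G:=\psi\circ H$ satisfies $G(e^{2\pi\ii\alpha}\zeta)=\lambda G(\zeta)$. As the numbers $e^{2\pi\ii k\alpha}$, $k\in\Z$, are distinct, $G$ has only one non-zero Fourier coefficient. Then $H=\psi^{-1}\circ G$ is real-analytic, and so is $u$. This contradiction proves that $\gamma\subset J(f)$.

There is no periodic point on $\gamma$. By (F2), repelling periodic points accumulate on $\gamma$ from at least one side. Applying $\tau$, we see that they do so from both sides.

Finally, suppose that $\gamma$ is a boundary component of a Siegel disk or Herman ring $W$. Since $\partial W$ has at most two components, the annulus $N:=\{e^s\zeta:\zeta\in\gamma,\ -\varepsilon<s<\varepsilon\}$ satisfies $N\cap\partial W=\gamma$ for small $\varepsilon>0$. One of the two components of $N\setminus\gamma$ meets $W$, and is therefore contained in $W$. But both components contain repelling periodic points, a contradiction.
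\end{proof}

\subsection{Rigidity}

The symmetry also allows us to label solutions by a real number.

\begin{lem}\label{lem:rigidity}
Two solutions with the same parameter $t$ are equal.
\end{lem}

\begin{proof}
Let $(t,\alpha_j,u_j)$ be solutions and $h_j:=\id+u_j$, where $j=1,2$. The curve $h_j(\R)$ is the graph of a continuous function $y_j:\R\to\R$ with $y_j(x+\frac12)=-y_j(x)$. Hence $y_1-y_2$ has a zero, and $h_1(x_1)=h_2(x_2)$ for some $x_1,x_2\in\R$. Iterating $F_t$ gives
\[
h_1(x_1+n\alpha_1)=h_2(x_2+n\alpha_2)\quad\text{for all }n\geqslant0.
\]
Since $u_1$ and $u_2$ are bounded, $\alpha_1=\alpha_2$. The continuous $1$-periodic function $x\mapsto h_1(x_1+x)-h_2(x_2+x)$ vanishes at all the points $n\alpha_1$, so it vanishes identically by Lemma \ref{lem:curve}(a). Its mean is $x_1-x_2$. Therefore $x_1=x_2$ and $h_1=h_2$.
\end{proof}

\section{Newton's method and the perturbation lemma}\label{sec:perturbation}

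In this section, we construct analytic solutions and show that the rotation number of each of them can be increased. For $\kappa>0$, let
\[
\MD_\kappa:=\big\{\beta\in\R:\dist(k\beta,\Z)\geqslant\kappa/k^2\text{ for all }k\geqslant1\big\}.
\]
This set is empty unless $\kappa\leqslant\frac12$.

\subsection{Correcting an approximate solution}

Fix $\beta\in\MD_\kappa$. The \emph{error} of a pair $(t,u)$ is the function
\[
E_{t,u}(z):=F_t(h(z))-h(z+\beta),\quad\text{where }h=\id+u.
\]
It belongs to $\MA_r$ if $t$ is real and $u$ is as in \eqref{equ:domain}. What matters in the next lemma is that the admissible error is proportional to the \emph{first} power of $\kappa$.

\begin{lem}\label{lem:KAM}
Let $0<r\leqslant1$, $t_0\in\R$ and $u_0\in\MA_r$ with $\|u_0'\|_r\leqslant\frac14$. Suppose that
\[
\eta_0:=\frac{8^4}{\kappa r^4}\,\|E_{t_0,u_0}\|_r\leqslant\frac1{32}.
\]
Then there are $t_*\in\R$ and $u_*\in\MA_{r/2}$ such that $E_{t_*,u_*}=0$ and
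\[
|t_*-t_0|,\ \|u_*-u_0\|_{r/2},\ \|u_*'-u_0'\|_{r/2}\ \leqslant\ 2\eta_0.
\]
\end{lem}

\begin{proof}
Let $0<2\delta<\rho\leqslant1$, $t\in\R$ and $u\in\MA_\rho$ with $\|u'\|_\rho\leqslant\frac12$. Put
\[
h:=\id+u,\qquad E:=E_{t,u},\qquad\varepsilon:=\|E\|_\rho,\qquad\eta:=\frac{\varepsilon}{\kappa\delta^4},
\]
and assume that $\eta\leqslant1$. In Steps 1 and 2 we find $\tilde t\in\R$ and $\tilde u\in\MA_{\rho-2\delta}$ such that
\begin{equation}\label{equ:step}
|\tilde t-t|,\ \|\tilde u-u\|_{\rho-2\delta},\ \|\tilde u'-u'\|_{\rho-2\delta}\ \leqslant\ \eta
\qquad\text{and}\qquad
\|E_{\tilde t,\tilde u}\|_{\rho-2\delta}\leqslant\eta\varepsilon.
\end{equation}

\medskip
\textbf{Step 1} (The linear equation).
Since $|h'-1|\leqslant\frac12$, the function $b(z):=1/h'(z+\beta)$ belongs to $\MA_\rho$ and satisfies $|b|\leqslant2$ and $\re b\geqslant\frac23$. Define
\[
s:=-\langle bE\rangle/\langle b\rangle\quad\text{and}\quad v:=b\cdot(E+s).
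\]
By symmetry, $s$ is \emph{real} and $v\in\MA_\rho$. We have $|s|\leqslant3\varepsilon$, $\|v\|_\rho\leqslant8\varepsilon$ and $\langle v\rangle=0$. The equation
\begin{equation}\label{equ:linear}
w(z+\beta)-w(z)=v(z)
\end{equation}
is solved by
\[
w(z):=\sum_{k\neq0}\frac{\widehat v(k)}{e^{2\pi\ii k\beta}-1}\,e^{2\pi\ii kz}.
\]
Here $|\widehat v(k)|\leqslant8\varepsilon e^{-2\pi|k|\rho}$ and $|e^{2\pi\ii k\beta}-1|\geqslant4\kappa/k^2$. Using $k^2e^{-\pi k\delta}\leqslant(\pi\delta)^{-2}$ and $\sum_{k\geqslant1}e^{-\pi k\delta}\leqslant(\pi\delta)^{-1}$, we get
\[
\|w\|_{\rho-\delta}\leqslant\frac{4\varepsilon}{\kappa}\sum_{k\geqslant1}k^2e^{-2\pi k\delta}
\leqslant\frac{4\varepsilon}{\kappa(\pi\delta)^3}\leqslant\ell,
\quad\text{where }\ell:=\frac{\eta\delta}{5}.
\]
On $\R$, $w$ is the only continuous $1$-periodic solution of \eqref{equ:linear} with mean zero. Since $\overline{w(x+\frac12)}$ is also such a solution, $w$ is symmetric. Set
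\[
g:=\id+w,\qquad\tilde t:=t+s,\qquad\tilde u:=h\circ g-\id=w+u\circ g.
\]
As $\ell<\delta$, we have $\tilde u\in\MA_{\rho-2\delta}$.

\medskip
\textbf{Step 2} (The estimates).
First, $|s|\leqslant3\kappa\delta^4\eta\leqslant\eta$. Cauchy's inequality gives $|E'|\leqslant\varepsilon/\delta$ and $|h''|\leqslant1/(2\delta)$ on $S_{\rho-\delta}$, and $|w'|\leqslant\ell/\delta$ on $S_{\rho-2\delta}$. Every closed disk of radius $\ell$ centered in $S_{\rho-2\delta}$ lies in $S_{\rho-\delta}$. So on $S_{\rho-2\delta}$ we have
\begin{align*}
|\tilde u-u|&=|h\circ g-h|\leqslant\tfrac32\ell\leqslant\eta,\\
|\tilde u'-u'|&\leqslant|h'\circ g-h'|+|h'\circ g|\,|w'|\leqslant\frac{\ell}{2\delta}+\frac{3\ell}{2\delta}\leqslant\eta.
\end{align*}
For $z\in S_{\rho-2\delta}$, put $p:=z+\beta$, $p_1:=g(z)+\beta$ and $p_2:=g(z+\beta)$. The points $p_1$ and $p_2$ are within distance $\ell$ of $p$. By \eqref{equ:linear}, $p_2-p_1=v(z)$, which means that $s=h'(p)(p_2-p_1)-E(z)$. Since $F_{\tilde t}=F_t+s$,
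\begin{align*}
E_{\tilde t,\tilde u}(z)&=E(g(z))+s+h(p_1)-h(p_2)\\
&=E(g(z))-E(z)+\int_{[p_1,p_2]}\big(h'(p)-h'(\omega)\big)\,d\omega.
\end{align*}
Hence
\[
|E_{\tilde t,\tilde u}(z)|\leqslant\frac{\varepsilon}{\delta}\cdot\ell+8\varepsilon\cdot\frac{\ell}{2\delta}=\eta\varepsilon,
\]
and \eqref{equ:step} is proved.

\medskip
\textbf{Step 3} (The iteration).
Let $\delta_n:=2^{-n-3}r$ and $\rho_n:=\frac r2(1+2^{-n})$, so that $\rho_{n+1}=\rho_n-2\delta_n$. Starting from $(t_0,u_0)$, obtain $(t_{n+1},u_{n+1})$ from $(t_n,u_n)$ by the above construction with $\rho=\rho_n$ and $\delta=\delta_n$. By \eqref{equ:step}, the numbers $\eta_n:=\|E_{t_n,u_n}\|_{\rho_n}/(\kappa\delta_n^4)$ satisfy $\eta_{n+1}\leqslant16\eta_n^2$. By induction,
\[
\eta_n\leqslant2^{-n}\eta_0\quad\text{and}\quad
\|u_n'\|_{\rho_n}\leqslant\tfrac14+\sum_{j<n}\eta_j<\tfrac12,
\]
so the construction can always be continued. Since $\sum\eta_n\leqslant2\eta_0$, the pairs $(t_n,u_n)$ converge in $\R\times\MA_{r/2}$ to a pair $(t_*,u_*)$ with the stated bounds. The errors tend to zero, so $E_{t_*,u_*}=0$.
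\end{proof}

\subsection{Increasing the rotation number}

The rotation number of an analytic solution need not be Diophantine. The following observation makes this harmless.

\begin{lem}\label{lem:arith}
For every irrational $\alpha$ and every $n\geqslant1$, there are $\kappa>0$ and $\beta\in\MD_\kappa$ with $0<\beta-\alpha<3\kappa/n$.
\end{lem}

\begin{proof}
Let $I:=(\alpha,\alpha+3\kappa/n)$. Since $\alpha$ is irrational, we can take $\kappa\in(0,\frac13)$ so small that $\dist(k\beta,\Z)\geqslant\kappa/k^2$ for all $\beta\in I$ and $1\leqslant k\leqslant n$. For each $k>n$, this inequality fails on a subset of measure $2\kappa/k^2$ of any unit interval, hence on a subset of $I$ of at most that measure. As $\sum_{k>n}2\kappa/k^2<2\kappa/n$, these subsets do not cover $I$.
\end{proof}

\begin{lem}[Perturbation lemma]\label{lem:perturb}
The following hold.
\begin{enumerate}
\item There is an analytic solution.
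\item Every analytic solution $(t,\alpha,u)$ is the limit in $\MF$ of analytic solutions $(t_n,\beta_n,u_n)$ with $\beta_n>\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $u_*$ given by Lemma \ref{lem:KAM} may have a non-zero mean $c\in\R$. We \emph{normalize} it by passing to $u_*(z-c)-c$. This precomposes $\id+u_*$ with a real translation, so it preserves the symmetry, the norm $\|u_*'\|_{r/2}$ and the vanishing of the error.

\medskip
(a) If $p$ is the integer nearest to $k\sqrt2$, then $|k\sqrt2-p|\geqslant1/(k\sqrt2+p)\geqslant1/(4k)$. So $\sqrt2\in\MD_{1/4}$. Apply Lemma \ref{lem:KAM} with $\beta=t_0=\sqrt2$, $\kappa=\frac14$, $r=1$ and $u_0=0$. The error is $\varphi$, and $\eta_0<2^{14}\cdot10^{-6}<\frac1{32}$. We get $\|u_*'\|_{1/2}\leqslant\frac1{16}$, and normalizing gives an analytic solution.

\medskip
(b) Choose $0<r\leqslant1$ such that $u\in\MA_r$ and $\|u'\|_r<\frac14$. By \eqref{equ:domain} and the identity theorem, \eqref{equ:conj} holds on $S_r$. For each $n$, take $\kappa_n$ and $\beta_n\in\MD_{\kappa_n}$ from Lemma \ref{lem:arith}. Then $\beta_n\to\alpha$, since $\kappa_n\leqslant\frac12$. With respect to $\beta_n$, the error of $(t,u)$ is $h(z+\alpha)-h(z+\beta_n)$. Its norm on $S_r$ is at most
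\[
\tfrac54(\beta_n-\alpha)<4\kappa_n/n.
\]
The corresponding number $\eta_0$ is therefore less than $4\cdot8^4/(nr^4)$, which tends to $0$. For large $n$, Lemma \ref{lem:KAM} gives pairs $(t_n,u_n)$ of zero error with respect to $\beta_n$, such that $t_n\to t$ and $\|u_n-u\|_{r/2}\to0$. Since $\langle u_n\rangle\to\langle u\rangle=0$, this convergence persists after normalizing. By Cauchy's inequalities, $(t_n,\beta_n,u_n)\to(t,\alpha,u)$ in $\MF$. In particular, $\sup_\R|u_n'|<\frac14$ for large $n$, so these triples are analytic solutions.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $\MX\subset\MF$ be the intersection of the open set $\{\sup_\R|u'|<\frac14\}$ with the closure of the set of analytic solutions. Equation \eqref{equ:conj} passes to limits, so every element of $\MX$ is a solution. Being open in a complete metric space, $\MX$ is a Baire space. By Lemma \ref{lem:perturb}, it is non-empty and has no isolated point.

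\begin{thm}\label{thm:generic}
The non-analytic solutions in $\MX$ form a dense $G_\delta$ subset of $\MX$.
\end{thm}

\begin{proof}
An element of $\MX$ is analytic if and only if it belongs to one of the relatively closed sets
\[
\MX_m:=\big\{(t,\alpha,u)\in\MX:|\widehat u(k)|\leqslant me^{-|k|/m}\text{ for all }k\in\Z\big\},\qquad m\geqslant1.
\]
By Baire's theorem, it suffices to show that each $\MX_m$ has empty interior in $\MX$.

Suppose that $\xi_0=(t_0,\alpha_0,u_0)$ is an interior point of $\MX_m$. Let $K$ be the intersection of $\MX$ with a closed neighborhood of $\xi_0$ in $\MF$. We take this neighborhood so small that $K\subset\MX_m$, and that on it $t$ and $\alpha$ are bounded and $\sup_\R|u'|<\frac14$. Then $K$ is closed in $\MF$. The inequalities defining $\MX_m$ bound each derivative of $u$ uniformly on $K$, so $K$ is compact by the Arzel\`a--Ascoli theorem.

By Lemma \ref{lem:rigidity}, the projection $(t,\alpha,u)\mapsto t$ is injective on $K$. It is thus a homeomorphism from $K$ onto a compact set $T\subset\R$, and the rotation number becomes a continuous function $\alpha:T\to\R$. Choose an open interval $I\ni t_0$ such that all points of $T\cap I$ correspond to interior points of $K$ relative to $\MX$. By Lemma \ref{lem:perturb}(b),
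\begin{equation}\label{equ:no-max}
\alpha:T\to\R\ \text{ has no local maximum at any point of }T\cap I.
\end{equation}
The set $T\cap I$ contains no open interval. Indeed, $\alpha$ takes only irrational values by Lemma \ref{lem:curve}(a), so it would be constant on such an interval, contrary to \eqref{equ:no-max}. Hence there are $t_-,t_+\in I\setminus T$ with $t_-<t_0<t_+$. The set $T\cap[t_-,t_+]$ is non-empty, compact and open in $T$. The maximum of $\alpha$ over it is a local maximum, which contradicts \eqref{equ:no-max}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\MX$ is a non-empty metrizable Baire space without isolated points, its dense $G_\delta$ subsets are uncountable. So Theorem \ref{thm:generic} gives uncountably many non-analytic solutions. Their parameters $t$ are distinct by Lemma \ref{lem:rigidity}. For each of them, Lemma \ref{lem:curve} shows that $\gamma=H(\T)$ is a smooth degenerate Herman ring of $f_t$, and the smooth embedding $H$ conjugates an irrational rotation to $f_t|_\gamma$.
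\end{proof}

\begin{rmk}
For an analytic solution, $H$ extends to a conformal conjugacy near $\T$, so $\gamma$ lies in a rotation domain. This domain is a Herman ring, because $\gamma$ separates the super-attracting fixed points $0$ and $\infty$. Thus, as in \cite{Yan22}, the curves we obtain are $C^\infty$-limits of invariant curves in Herman rings.
\end{rmk}

\section{Conclusion}

We close with the limits of the method and two problems.

\subsection{Comparison with the surgery}

Yang's construction carries information beyond the existence theorem. Its rotation numbers are Brjuno numbers of high type, and its maps need not commute with $\tau$. As a by-product, it also gives new Julia sets of positive area \cite[Theorem B]{Yan22}. We do not reprove these complements; in particular, our argument says nothing about area.

\subsection{Some problems}

Our curves lie in the Julia set because their parametrizations fail to be analytic. The method therefore does not reach the following question, which goes back to \cite{Ere12} and is restated in \cite{Yan22}.

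\begin{prob}
Can a degenerate Herman ring be a real-analytic curve?
\end{prob}

The proofs in \S\ref{sec:perturbation} use only that $\varphi\in\MA_2$ is small. However, a transcendental meromorphic function on $\C$ cannot commute with $\tau$, since it has exactly one essential singularity. In view of \cite[Problem 3]{Yan22}, one may ask:

\begin{prob}
Can the symmetry be removed from the argument, so that it applies to transcendental meromorphic functions?
\end{prob}

\end{document}
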